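\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Exactly solvable multi-item multi-bidder auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find revenue-maximizing Bayesian auctions in closed form for any number of additive bidders whose independent values are continuously distributed up to a cap. Each item goes to the highest positive score. A bidder's score equals the cap if her value for the item is at the cap, and is otherwise an explicit function of her total value for all items. For two items, the solution covers capped Pareto values, including equal-revenue values that range over a factor of up to $30$. For every number of items, it covers an open set of distributions. Bidders need not be identical, and their scores do not depend on their competitors. The proof constructs an explicit solution to the Beckmann dual of the auctioneer's problem.
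\end{abstract}

\section{Introduction}

The optimal auction of one item has been known since \cite{myerson1981optimal}: compute a virtual value for every bidder and sell to the highest positive one. For several items and a single buyer, duality has produced a small collection of exact solutions \citep{manelli2006bundling,daskalakis2017strong}. Much less is known when there are several items and several bidders. \cite{kstz2022} showed that the dual of this problem is a continuous transportation problem of Beckmann's type, whose solution is a multidimensional virtual value. Their theorem can certify an optimal auction once one has been guessed. They point out that no candidate was available, and they single out finding one as a major open problem.

This paper supplies a candidate and proves that it is optimal for a class of independent distributions. To our knowledge, these are the first closed-form optimal Bayesian auctions with several additive bidders, several items, and independent values that each range over a continuum.

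We consider values that have a density on an interval $[L,H)$ and an atom at the cap $H$. Such values arise whenever the items are also sold at a retail price $H$, since a bidder with value $z$ then gains $\min\{z,H\}$ from winning. The optimal auction, which we call the \emph{cap-and-sum auction}, gives each bidder a score for each item:
\begin{equation}\label{eq_scores}
c_i(x)=\begin{cases} H, & x_i=H,\\ \gamma(x_1+\dots+x_I), & x_i<H.\end{cases}
\end{equation}
Here $x$ is the bidder's vector of values and $\gamma<H$ is a non-decreasing function given by a formula that extends Myerson's. Each item goes to the bidder with the highest positive score for it. Among identical bidders, the rule is as follows. If somebody values the item at the cap, one such bidder gets it. Otherwise, it goes to the bidder with the highest \emph{total} value, provided that this total clears a reserve.

\paragraph{Results and their scope.}
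Theorem~\ref{th_pareto} treats two items with capped Pareto values. Its leading case is the equal-revenue distribution, $\Pr[\chi\ge z]=L/z$, with any cap $H\le 30L$. The atom can thus be as small as $1/30$. Theorem~\ref{th_many} treats any number of items. It covers an explicit exponential family and all distributions that are $C^2$-close to the interior of this family, so the format is not a knife-edge. Both theorems allow any number of bidders, with distributions that differ from bidder to bidder.

As in the one-item case, a bidder's score is computed from her own distribution alone. Unlike in the one-item case, the optimum cannot be implemented in dominant strategies (Corollary~\ref{cor_dsic}). The gain over separate auctions can be large: it is at least $19\%$ in the two-bidder example of Section~\ref{sec_examples}.

We do not solve the problem for general distributions. In particular, the uniform benchmark simulated by \cite{kstz2022} remains open. The atom at the cap is essential to our solution, and with three or more items our examples need a large atom.

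\paragraph{Why the problem becomes solvable.}
The difficulty of the multi-bidder problem is that competition acts on each bidder as a nonlinear cost of allocation, and this cost is itself unknown. For the distributions we study, the incentive constraints between types with the same total value bind, and the bidder's utility depends on the total value only. The part of the problem that involves competition is then one-dimensional and can be solved as in Myerson's theory. What remains is to show that no dependence on the composition of the total is profitable. This is a linear inequality that involves a single bidder. We prove it slice by slice, where a slice is a set of types with a given total value.

\subsection*{Related literature}

The known exact Bayesian solutions with several additive bidders and several items concern finitely many types. \cite{armstrong2000optimal}, \cite{avery2000bundling}, and \cite{yao2017dominant} study models with two-valued distributions; see \cite{mertzanidis2025hallucinating} and \cite{liu2026optimal} for recent work in this direction. In Yao's auction, high values have priority, and a bidder's claim to an item she values little depends on her value for the other item. Our auction is a counterpart of this rule for a continuum of values. Capped equal-revenue values are also used in the lower bound of \cite{derakhshan2024settling} on competition complexity. Their auction gives priority to values at the cap as well, but it is not shown to be optimal.

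The closest result for continuous values is that of \cite{okada2026revenue}. For two bidders and two items with values uniform on $[a,a+1]$, they show that an affine maximizer is optimal among \emph{dominant-strategy} auctions when $a$ is large or when both items must be allocated. Their distributions have no atoms, while our results concern all Bayesian auctions and any number of bidders. \cite{jiang2026duality} compute numerical upper bounds on revenue. \cite{alaei2013simple} solve some multi-bidder problems with unit-demand preferences by reducing them to one dimension.

Our certificate of optimality is a feasible vector field in the dual problem of \cite{kstz2022}. We use only the weak form of their duality, which has a finite-type analog in \cite{cai2016duality}, and we prove what we need. In general, such virtual values depend on the competitors' distributions \citep{weinberg2022optimal}. The idea of comparing a symmetric convex utility with its values at the ends of a slice comes from the single-buyer bundling argument of \cite{hart2017approximate}. Related conditions for the optimality of bundling appear in \cite{daskalakis2017strong} and \cite{haghpanah2021pure}.

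\section{Model}

There are $B\ge1$ bidders and $I\ge2$ items. Bidder $b$ of type $x_b\in\mathbb R_+^I$ who receives the items with probabilities $p$ and pays $t$ has utility $\langle p,x_b\rangle-t$. Types are independent across bidders. The $I$ values of a given bidder are independent draws from a distribution of the following kind, which may depend on the bidder.

\begin{definition}
A distribution is \emph{capped} if, for some $0\le L<H$, it consists of an atom of mass $\pi>0$ at $H$ and a strictly positive density $f\in C^1[L,H]$.
\end{definition}

The type space of such a bidder is $X=[L,H]^I$, and her random type is denoted by $\chi$. We drop the index $b$ when we discuss one bidder.

An auction specifies, for each profile of reports, payments and allocation probabilities $P_{b,i}\ge0$ with $\sum_bP_{b,i}\le1$ for every item $i$. Let $\overline P(x)$ and $\overline t(x)$ be a bidder's expected allocation and payment when she reports $x$ and the others are truthful. Her interim utility is
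\[
u(x)=\langle\overline P(x),x\rangle-\overline t(x).
\]
The auction is \emph{individually rational} if $u\ge0$ for every bidder. It is \emph{Bayesian incentive-compatible} if, for every bidder,
\begin{equation}\label{eq_ic}
u(x')\ge u(x)+\langle\overline P(x),x'-x\rangle\qquad\text{for all }x,x'\in X.
\end{equation}
An auction with these two properties is \emph{optimal} if it has the highest expected revenue among all auctions with these properties.

Let $\mathcal U$ be the set of non-negative, non-decreasing, convex Lipschitz functions on $X$. By~\eqref{eq_ic}, every interim utility belongs to $\mathcal U$ and $\overline P(x)$ is its subgradient at $x$.

\section{The cap-and-sum auction}

\subsection{Scores}

For a type $x$, let $s(x)=\sum_ix_i$ be its total value and let $K(x)=\{i\colon x_i<H\}$ be the set of items valued below the cap. Put $S=s(\chi)$. Define the densities $N$ and $M$ on $(IL,IH)$ by
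\[
\int_AN(s)\dd s=\E\big[\,|K(\chi)|\,\mathbf 1_{S\in A}\big],
\qquad
\int_AM(s)\dd s=\E\Big[\sum_{i\in K(\chi)}\chi_i\,\mathbf 1_{S\in A}\Big].
\]
They are piecewise continuous, and we take their left-continuous versions. The \emph{virtual value of the total} is
\begin{equation}\label{eq_v}
v(s)=\frac{M(s)-\Pr[S>s]}{N(s)}.
\end{equation}
The ratio $M/N$ is the average value of an item below the cap, given the total. The second term spreads the information rent over the items below the cap. For one item, \eqref{eq_v} is Myerson's formula.

The \emph{reserve} is $s^*=\sup\{s\colon v(s)\le0\}$. We put
\[
\gamma(s)=v(s)\ \text{ for }s>s^*,\qquad \gamma(s)=0\ \text{ for }s\le s^*,
\]
and define the scores $c_i(x)$ by~\eqref{eq_scores}. Note that $0\le\gamma<H$.

\subsection{Allocation and payments}

Each item goes to the bidder with the highest score for it, provided that this score is positive. Ties are broken uniformly at random.

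Let $Q(a)$ be the probability that a given bidder wins an item with score $a$ against truthful competitors. This function is non-decreasing and $Q(0)=0$. It is the same for all items, because every competitor's values are identically distributed across items. Thus $\overline P_i(x)=Q(c_i(x))$. Define
\begin{equation}\label{eq_payment}
U(s)=\int_{IL}^sQ(\gamma(z))\dd z,\qquad
\overline t(x)=\langle\overline P(x),x\rangle-U(s(x)).
\end{equation}
When $\gamma$ is non-decreasing, we have $0\le U(s(x))\le\langle\overline P(x),x\rangle$. The payment can then be collected by charging the bidder the share $\overline t(x)/\langle\overline P(x),x\rangle\in[0,1]$ of her reported value for the items she wins. A truthful bidder never pays more than she gets.

\subsection{Optimality}

A \emph{capped Pareto} distribution with index $\alpha$ has $L>0$ and $\Pr[\chi_i\ge z]=(L/z)^\alpha$ for $z\in[L,H]$. The case $\alpha=1$ is the equal-revenue distribution. We write $W\approx0.2785$ for the solution of $We^{W}=1/e$.

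\begin{theorem}[Two items]\label{th_pareto}
Let $I=2$ and $B\ge1$. Suppose that every bidder has a capped Pareto distribution with her own parameters $(\alpha,L,H)$, where $\frac12<\alpha\le1$ and at least one of the following holds:
\[
\text{\rm(a)}\ \ \alpha=1\text{ and }H\le30L;\qquad
\text{\rm(b)}\ \ \alpha\le\tfrac34;\qquad
\text{\rm(c)}\ \ H\le3L.
\]
Then the cap-and-sum auction is optimal, and the optimal revenue is $\sum_i\E[\max_bc_{b,i}]$.

The scores are as follows. For $s=(1+y)H>H+L$,
\begin{equation}\label{eq_upper}
v(s)=\Big(1-\frac1{2\alpha}\Big)H\Big(y+\frac{(1-y)\,r}{2(1+r)}\Big),
\qquad
r=\alpha\int_y^1\Big(\frac{y}{z(1+y-z)}\Big)^{\alpha+1}\dd z.
\end{equation}
In cases {\rm(b)} and {\rm(c)}, the reserve is $s^*=H+L$. In case {\rm(a)}, it is $s^*=\min\{(1+1/W)L,\,H+L\}$, and for $s=tL\le H+L$,
\begin{equation}\label{eq_lower}
v(s)=\frac{tL}2\cdot\frac{(t-1)\ln(t-1)-t}{t(t-2)+2(t-1)\ln(t-1)}.
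\end{equation}
\end{theorem}

For the second result, a \emph{capped exponential} distribution with parameters $(\omega,\kappa)$ has $L=0$, $H=1$, and density $f(z)=\pi\omega e^{\kappa(1-z)}$. The atom $\pi$ is determined by normalization. Here the size of the atom is a free parameter, and it need not equal the mass of the exponential tail above the cap.

\begin{theorem}[Any number of items]\label{th_many}
Let $I\ge2$ and $B\ge1$. Suppose that every bidder has, up to a change of scale, a capped exponential distribution with her own parameters satisfying
\begin{equation}\label{eq_window}
1<I\omega\le\kappa\le1+\omega.
\end{equation}
Then the cap-and-sum auction is optimal, and the optimal revenue is $\sum_i\E[\max_bc_{b,i}]$. The reserve satisfies $I-1\le s^*<I$, and for $\sigma\in[0,1)$,
\begin{equation}\label{eq_exp}
v(I-\sigma)=1-\frac{\sigma n(\sigma)+e^{-\kappa\sigma}\big(1+\int_0^\sigma n(z)e^{\kappa z}\dd z\big)}{n(\sigma)+\sigma n'(\sigma)},
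\qquad
n(\sigma)=\sum_{k=1}^I\binom Ik\frac{\omega^k\sigma^{k-1}}{(k-1)!}.
\end{equation}
Moreover, if the inequalities in~\eqref{eq_window} are strict for some bidder, there is $\varepsilon>0$ with the following property. The cap-and-sum auction, with scores given by~\eqref{eq_v}, remains optimal when her distribution is replaced by any capped distribution on $[0,1]$ whose density is within $\varepsilon$ of $f$ in $C^2[0,1]$. The number $\varepsilon$ does not depend on the other bidders.
\end{theorem}

The theorems are proved in Appendices~\ref{app_pareto} and~\ref{app_many}. The next section reduces both to an inequality for one bidder and explains why that inequality holds.

\section{Duality}

\subsection{Weak duality and complementary slackness}

For a Lipschitz function $u$ on $X$, define
\begin{equation}\label{eq_Lambda}
\Lambda(u)=\E\Big[\sum_{i\in K(\chi)}\big(\chi_i-\gamma(S)\big)\,\partial_iu(\chi)-u(\chi)\Big].
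\end{equation}
The law of $\chi$ is absolutely continuous on each face of $X$ on which $K$ is constant, and only derivatives along the face appear in~\eqref{eq_Lambda}. So $\Lambda$ is a well-defined linear functional.

\begin{definition}
A capped distribution is \emph{admissible} if $\gamma$ is non-decreasing and $\Lambda(u)\le0$ for every $u\in\mathcal U$.
\end{definition}

The second condition says that the scores $c$ form a feasible vector field in the dual problem of \cite{kstz2022}, adapted to the presence of atoms. Admissibility does not involve the other bidders.

Formula~\eqref{eq_v} is chosen so that $\Lambda$ is easy to evaluate on functions of the total. For any Lipschitz $V\colon[IL,IH]\to\mathbb R$, we have $\E[V(S)]=V(IL)+\int\Pr[S>s]V'(s)\dd s$, and hence
\begin{equation}\label{eq_ridge}
\Lambda(V\circ s)=\int_{IL}^{IH}N(s)\big(v(s)-\gamma(s)\big)V'(s)\dd s-V(IL).
\end{equation}

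\begin{proposition}\label{prop_dual}
If every bidder's distribution is admissible, then the cap-and-sum auction is optimal and its revenue is $\sum_i\E[\max_bc_{b,i}]$. Furthermore, with probability one, every optimal auction allocates each item that has a positive highest score entirely to bidders with that score.
\end{proposition}

\begin{proof}
Take any individually rational and Bayesian incentive-compatible auction, and fix a bidder. The restriction of her utility $u$ to a face of $X$ is convex, and so $\overline P_i=\partial_iu$ almost surely for $i\in K$. For $i\notin K$, we have $x_i=c_i(x)$. Therefore,
\begin{equation}\label{eq_payment_split}
\E[\overline t]=\E\big[\langle\overline P,\chi\rangle-u\big]=\E\big[\langle\overline P,c\rangle\big]+\Lambda(u)\le\E\big[\langle\overline P,c\rangle\big].
\end{equation}
Summing over bidders, we see that the revenue is at most
\begin{equation}\label{eq_bound}
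\sum_i\E\Big[\sum_bP_{b,i}\,c_{b,i}\Big]\le\sum_i\E\big[\max_bc_{b,i}\big].
\end{equation}

In the cap-and-sum auction, the interim utility is $u=U\circ s\ge0$. The function $U$ is convex, and $q=Q(\gamma(s(x)))$ is its subgradient at $s(x)$. We have $\overline P_i(x)=q$ for $i\in K(x)$. For $i\notin K(x)$, we have $\overline P_i(x)\ge q$ and $x_i'-x_i\le0$. Thus
\[
\langle\overline P(x),x'-x\rangle\le q\cdot\big(s(x')-s(x)\big)\le u(x')-u(x),
\]
which is~\eqref{eq_ic}. Since $U=0$ below $s^*$ and $v=\gamma$ above $s^*$, formula~\eqref{eq_ridge} gives $\Lambda(u)=0$. Hence both~\eqref{eq_payment_split} and~\eqref{eq_bound} hold with equality, and the auction is optimal. Any other optimal auction must also give equality in~\eqref{eq_bound}, which is the last claim.
\end{proof}

\subsection{Checking dual feasibility}

To test admissibility, we remove the derivatives from~\eqref{eq_Lambda}. Define
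\begin{equation}\label{eq_m}
m(x)=-1-\sum_{i\in K(x)}\Big(1-\gamma'+(x_i-\gamma)\frac{f'(x_i)}{f(x_i)}\Big)+\big(I-|K(x)|\big)\frac{f(H)}{\pi}(H-\gamma),
\end{equation}
where $\gamma$ and $\gamma'$ are evaluated at $s(x)$.

\begin{lemma}\label{lm_parts}
Let $\gamma$ in~\eqref{eq_Lambda} and~\eqref{eq_m} be any Lipschitz function. Then for every Lipschitz $u$,
\begin{equation}\label{eq_parts}
\Lambda(u)=\E[m\,u]-f(L)\sum_i\E\big[(L-\gamma(S))\,u(\chi)\ \big|\ \chi_i=L\big].
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and $x_{-i}$. Integrating by parts in $x_i$, we get
\[
\int_L^H(x_i-\gamma)\,\partial_iu\,f\dd x_i=\Big[(x_i-\gamma)fu\Big]_L^H-\int_L^Hu\,\big((1-\gamma')f+(x_i-\gamma)f'\big)\dd x_i.
\]
The boundary term at $H$ is $f(H)/\pi$ times the expectation of $(H-\gamma)u$ over the atom. It remains to average over $x_{-i}$ and sum over $i$.
\end{proof}

Thus $\Lambda$ is integration against a signed measure. By~\eqref{eq_ridge}, this measure has zero mass on each slice $\{s(x)=s\}$ above the reserve. We may assume that $u$ is symmetric, since $\Lambda$ and $\mathcal U$ are invariant under permutations of items. A symmetric convex function attains its maximum over a slice at the vertices of the slice. So $\Lambda(u)\le0$ follows if the negative part of the measure lies closer to the vertices than the positive part does.

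For exponential densities, $m$ is an affine function of $|K|$ on each slice, and we show that it is negative only at the vertices. For Pareto densities, $m$ decreases from the middle of a slice towards its ends, so it is enough to check the sign of the mass at the ends. On slices that end at the floor $L$, the condition is $\gamma\le L$, and this is the origin of the bound $H\le30L$. On slices that end at the cap, it is a differential inequality for $\gamma$, and this is where we use $\alpha\le1$.

\section{Examples and applications}\label{sec_examples}

\subsection{Equal-revenue values: the gain over separate auctions}

Let $I=2$, $\alpha=1$, $L=1$, and $H=30$, so that $\pi=1/30$. The reserve is $s^*=1+1/W\approx4.59$. Appendix~\ref{app_pareto} gives $\Pr[S>s]=2/s+2\ln(s-1)/s^2$ for $s\le31$, and so $\Pr[S>s^*]=2W$.

With one bidder, the cap-and-sum auction sells the bundle at the price $s^*$ and earns $2+2W$. This is the revenue found by \cite{hart2017approximate} for the uncapped distribution. Put $h(a)=\Pr[\chi_1<H,\ \gamma(S)>a]$. By Theorem~\ref{th_pareto}, the same revenue equals $2\big(H\pi+\int_0^\infty h\big)$. Hence $\int_0^\infty h=W$.

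Now let there be $B$ such bidders. Myerson's virtual value is zero below the cap, so separate optimal auctions earn $2H(1-(1-\pi)^B)$. By Theorem~\ref{th_pareto}, the optimal auction earns
\[
2H\big(1-(1-\pi)^B\big)+2\int_0^\infty\Big((1-\pi)^B-\big(1-\pi-h(a)\big)^B\Big)\dd a.
\]
For $B=2$, the first term is $59/15$. Since $h\le h(0)=2W-\pi$, the second term is at least $2(2-\pi-2W)W>0.78$. The optimal auction therefore gains more than $19\%$ over separate auctions. For comparison, the simulations of \cite{kstz2022} give $5.7\%$ for two bidders with uniform values.

\subsection{Dominant strategies}

In the cap-and-sum auction, a higher value for one item can win a bidder another item while leaving her allocation of the first unchanged. Such a rule can be incentive-compatible only on average over the competitors' types.

\begin{corollary}\label{cor_dsic}
Let $B\ge2$ bidders have the same distribution, taken from Theorem~\ref{th_pareto} or Theorem~\ref{th_many}. Then no dominant-strategy incentive-compatible auction is optimal.
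\end{corollary}

The proof is in Appendix~\ref{app_dsic}. In particular, the optimal revenue is not attained by separate auctions, by an auction for the grand bundle, or by the mixed bundling auctions of \cite{jehiel2007mixed}. Without an atom at the cap, our format would reduce to an auction for the grand bundle, so we do not expect it to extend to bounded atomless distributions.

\appendix

\section{Proof of Theorem~\ref{th_pareto} (two items)}\label{app_pareto}

By Proposition~\ref{prop_dual}, it is enough to compute $v$ and to show that each distribution in the theorem is admissible. Admissibility is invariant under a change of scale. We use the notation
\[
\beta=\alpha+1,\qquad \lambda=1-\frac1{2\alpha}>0,\qquad s_0=H+L.
\]
The density is $f(z)=\alpha L^\alpha z^{-\beta}$ and the atom is $\pi=(L/H)^\alpha$. Let $\rho(x)=f(x_1)f(x_2)$, and let $\nu(s)=\int\rho(z,s-z)\dd z$ be the integral over the part of a slice that lies in the open square $(L,H)^2$.

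\subsection{The scores}

For $z\in[L,H)$, we have $zf(z)=\alpha\Pr[\chi_1>z]$. Hence every Lipschitz $g$ satisfies
\[
\E\big[\chi_1g'(\chi_1)\mathbf 1_{\chi_1<H}\big]=\alpha\big(\E[g(\chi_1)]-g(L)\big).
\]
Applying this identity to a function of the total, in each coordinate, gives $M(s)=2\alpha\big(\Pr[S>s]-\Pr[\chi_1>s-L]\big)$. Therefore,
\begin{equation}\label{eq_Nv}
N(s)v(s)=\lambda M(s)-\Pr[\chi_1>s-L].
\end{equation}
The last term vanishes for $s>s_0$. The densities $N$ and $M$ are
\begin{equation}\label{eq_NM}
\begin{aligned}
N&=2\nu, & M&=s\nu &&\text{for }s<s_0,\\
N&=2\nu+2\pi f(s-H), & M&=s\nu+2\pi f(s-H)(s-H) &&\text{for }s>s_0.
\end{aligned}
\end{equation}
We will also use the following integral, obtained by partial fractions. For $0<a<a'$ and $s=a+a'$,
\begin{equation}\label{eq_integral}
\int_a^{a'}\frac{\mathrm dz}{z^2(s-z)^2}=\frac2{s^2}\Big(\frac1a-\frac1{a'}\Big)+\frac4{s^3}\ln\frac{a'}a.
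\end{equation}

\begin{lemma}\label{lm_lower}
On $(2L,s_0)$, the function $\max\{v,0\}$ is non-decreasing and does not exceed $L$. In cases {\rm(b)} and {\rm(c)}, it is zero. In case {\rm(a)}, formula~\eqref{eq_lower} holds, and $v(s)>0$ exactly when $s>(1+1/W)L$.
\end{lemma}

\begin{proof}
In case (a), rescale so that $L=1$. By~\eqref{eq_integral},
\[
\nu(s)=\frac{2(s-2)}{(s-1)s^2}+\frac{4\ln(s-1)}{s^3}.
\]
Thus $\Pr[S>s]=s\nu/2+1/(s-1)=2/s+2\ln(s-1)/s^2$, and~\eqref{eq_Nv} gives~\eqref{eq_lower}. With $A=(s-1)\ln(s-1)-s$, that formula reads
\[
v=\frac{sA}{2(s^2+2A)}.
\]
The denominator is a positive multiple of $\nu$. The ratio $A/s=(1-1/s)\ln(s-1)-1$ is increasing and vanishes at $s=1+1/W$. Where $A>0$, the quantity
\[
\frac1{2v}=\frac sA+\frac2s
\]
is decreasing, so $v$ is increasing. At $s=31$, the bound $\ln30<3.402$ gives $A<71.06$ and $s/A+2/s>0.5007$. Hence $v<1$ for $s\le31$.

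In cases (b) and (c), we use the convexity bound
\[
\big(z(s-z)\big)^{-\beta}=s^{-\beta}\Big(\frac1z+\frac1{s-z}\Big)^\beta\le2^{\beta-1}s^{-\beta}\big(z^{-\beta}+(s-z)^{-\beta}\big).
\]
With $\eta=L/(s-L)\in(L/H,1)$, it yields $\nu(s)\le\alpha L^\alpha2^\beta s^{-\beta}(1-\eta^\alpha)$. Since $\Pr[\chi_1>s-L]=\eta^\alpha$, we obtain
\[
\frac{\lambda M(s)}{\Pr[\chi_1>s-L]}\le(2\alpha-1)\Big(\frac2{1+\eta}\Big)^\alpha(1-\eta^\alpha).
\]
In case (b), the right-hand side is at most $2^{3/4}/2<1$. In case (c), we have $\eta\ge1/3$, and it is at most $2(1-\eta)/(1+\eta)\le1$. By~\eqref{eq_Nv}, $v\le0$.
\end{proof}

\begin{lemma}\label{lm_upper}
On $(s_0,2H)$, formula~\eqref{eq_upper} holds, $v$ is positive and strictly increasing, and
\begin{equation}\label{eq_edge}
2\alpha-1+v'(s)-v(s)\Big(\frac{\beta}{s-H}+\frac\alpha H\Big)\le0.
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $H=1$. Put $y=s-1$, $d=1-y$, $q(z)=z(s-z)$, and $J_a=\int_y^1q^{-a}\dd z$. Note that $s+d=2$ and $q\ge y$ on $[y,1]$. Then
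\[
\frac{\nu}{\pi f(y)}=\alpha y^\beta J_\beta=r.
\]
By~\eqref{eq_Nv} and~\eqref{eq_NM}, we have $v=\lambda\bar x$, where
\[
\bar x=\frac MN=y+\frac{\tau d}2,\qquad\tau=\frac r{1+r}.
\]
This is~\eqref{eq_upper}, and it shows that $v>0$.

\smallskip
\noindent\textbf{Step 1: a differential equation for $r$.}
We have
\[
\frac{\mathrm d}{\mathrm dz}\Big[\Big(z-\frac s2\Big)q^{-\beta}\Big]=(1-2\beta)q^{-\beta}+\frac{\beta s^2}2q^{-\beta-1}.
\]
Integrating over $[y,1]$ gives $d\cdot y^{-\beta}=(1-2\beta)J_\beta+\frac12\beta s^2J_{\beta+1}$. Differentiating $J_\beta$ in $y$ and using the symmetry $z\mapsto s-z$ gives $J_\beta'=-y^{-\beta}-\frac12\beta sJ_{\beta+1}$. Eliminating $J_{\beta+1}$, we obtain
\begin{equation}\label{eq_ode}
r'=r\Big(\frac\beta y-\frac{2\alpha+1}s\Big)-\frac{2\alpha}s.
\end{equation}

\smallskip
\noindent\textbf{Step 2: monotonicity.}
Since $s\ge2y$, equation~\eqref{eq_ode} implies $r'\ge-2\alpha/s$. As $\alpha d<s$,
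\[
\bar x'=1-\frac\tau2+\frac{d\cdot r'}{2(1+r)^2}\ge1-\frac\tau2-\frac{\alpha d}s(1-\tau)^2>1-\frac\tau2-(1-\tau)\ge0.
\]

\smallskip
\noindent\textbf{Step 3: reduction of~\eqref{eq_edge} to a bound on $r$.}
Since $2\alpha-1=2\alpha\lambda$, inequality~\eqref{eq_edge} says that $\bar x(\beta/y+\alpha)-2\alpha-\bar x'\ge0$. Substituting the expressions for $\bar x$ and $\bar x'$, and then~\eqref{eq_ode}, we find
\begin{align*}
\bar x\Big(\frac\beta y+\alpha\Big)-2\alpha-\bar x'
&=\frac d{2(1+r)^2}\Big[r(1+r)\Big(\frac1d+\frac\beta y+\alpha\Big)-2\alpha(1+r)^2-r'\Big]\\
&=\frac d{2(1+r)^2}\Big[\Theta(r)-\frac{2\alpha y}s\Big],
\end{align*}
where
\[
\Theta(r)=r^2\Big(\frac1d+\frac\beta y-\alpha\Big)+r\Big(\frac1d+\frac{2\alpha+1}s-3\alpha\Big).
\]
The first coefficient of $\Theta$ is positive. So is the second, because $\alpha\le1$ and $1/d+3/s\ge(1+\sqrt3)^2/(d+s)>3$. Thus $\Theta$ is increasing on $[0,\infty)$.

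\smallskip
\noindent\textbf{Step 4: the bound on $r$.}
Put $\epsilon=4y/s^2\in(0,1)$. We use $y/q\le1$ and $\beta\le2$, then~\eqref{eq_integral}, and then the inequality $\ln(1/y)\ge2d/s$:
\[
\frac r\alpha\ge y^2J_2=\frac{2yd}{s^2}+\frac{4y^2}{s^3}\ln\frac1y\ge d\cdot\frac{\epsilon(1+\epsilon)}2\ge d\cdot\frac\epsilon{2-\epsilon}=\frac{2yd}{1+y^2}.
\]
Thus $r\ge r_0=2\alpha yd/(1+y^2)$. The identities $y+\beta d-\alpha yd=1+\alpha d^2$ and $1-(1+y^2)/s=yd/s$ give
\[
\Theta(r_0)-\frac{2\alpha y}s=r_0\Big[1+\alpha\Big(\frac{2(1+\alpha d^2)}{1+y^2}+\frac2s-3\Big)\Big]\ge r_0(1-\alpha)\ge0,
\]
because $1+y^2\le2$ and $s\le2$. This proves~\eqref{eq_edge}.
\end{proof}

The two lemmas show that $\gamma=\max\{v,0\}$ and that the reserve is as stated in the theorem. They also show that $\gamma$ is non-decreasing on each side of $s_0$. It is Lipschitz on each side, since $v$ is smooth there up to $s_0$ and $2H$, and $\gamma=0$ near $2L$.

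At $s_0$, we use $f(L)L=\alpha$ together with~\eqref{eq_Nv} and~\eqref{eq_NM} to get
\[
\big(2\nu+2\pi f(L)\big)\,v(s_0+)=2\nu\,v(s_0-)+2\pi f(L)\,L.
\]
So $v(s_0+)$ is a convex combination of $v(s_0-)$ and $L$. Since $v(s_0-)\le L$ and $v(s_0+)>0$, the jump $\Delta=\gamma(s_0+)-\gamma(s_0-)$ is non-negative. Thus $\gamma$ is non-decreasing on $[2L,2H]$.

\subsection{Dual feasibility}

In the open square, formula~\eqref{eq_m} becomes
\begin{equation}\label{eq_m_pareto}
m(x)=2\alpha-1+2\gamma'-\beta\gamma\cdot\Big(\frac1{x_1}+\frac1{x_2}\Big).
\end{equation}
On each slice, it is a non-increasing function of $|x_1-x_2|$. On the edge $x_1=H$, $x_2<H$, where $\gamma=v$, the value of $m$ is the left-hand side of~\eqref{eq_edge}, and so it is non-positive.

\begin{lemma}\label{lm_slice}
For almost every $s$, the integral $R(s)=\int(m\rho)(z,s-z)\dd z$ over the part of the slice in the open square is non-negative.
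\end{lemma}

\begin{proof}
For $s<s^*$, we have $\gamma=\gamma'=0$, and so $m=2\alpha-1>0$.

Now let $V$ be a smooth function with compact support in $(s^*,2H)\setminus\{s_0\}$. By~\eqref{eq_ridge}, $\Lambda(V\circ s)=0$. Lemma~\ref{lm_parts} applies to $V\circ s$, since $\gamma$ is Lipschitz on a neighborhood of the support of $V$. As $V$ is arbitrary, we obtain for almost all $s>s^*$
\[
R(s)=\begin{cases}
2f(L)f(s-L)\,\big(L-\gamma(s)\big), & s<s_0,\\
-2\pi f(s-H)\,m(H,s-H), & s>s_0.
\end{cases}
\]
These expressions are non-negative by Lemmas~\ref{lm_lower} and~\ref{lm_upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_pareto}]
Let $u\in\mathcal U$ be symmetric. Let $V(s)$ be its common value at the two ends of the slice with total $s$:
\[
V(s)=u(s-L,L)\ \text{ for }s\le s_0,\qquad V(s)=u(H,s-H)\ \text{ for }s\ge s_0.
\]
The function $V$ is non-negative, non-decreasing, and Lipschitz. Since $v\le\gamma$, formula~\eqref{eq_ridge} gives $\Lambda(V\circ s)\le0$.

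Put $\delta=V\circ s-u$. This function is Lipschitz and vanishes on the whole boundary of the square. On each slice it is concave and symmetric. Hence it is non-negative and non-increasing in $|x_1-x_2|$.

Only the open square contributes to $\Lambda(\delta)$. We integrate by parts separately on the two sides of the line $s=s_0$ and obtain
\[
\Lambda(\delta)=\int_{(L,H)^2}\delta\,m\,\rho\dd x+2\Delta\int_L^H(\delta\rho)(z,s_0-z)\dd z.
\]
The second term is non-negative. On each slice, both $\delta$ and $m$ are non-increasing in $|x_1-x_2|$. Chebyshev's integral inequality and Lemma~\ref{lm_slice} therefore give
\[
\int(\delta m\rho)(z,s-z)\dd z\ge\frac{R(s)}{\nu(s)}\int(\delta\rho)(z,s-z)\dd z\ge0.
\]
Thus $\Lambda(\delta)\ge0$, and $\Lambda(u)=\Lambda(V\circ s)-\Lambda(\delta)\le0$. The distribution is admissible.
\end{proof}

\section{Proof of Theorem~\ref{th_many} (any number of items)}\label{app_many}

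Throughout this section, $L=0$ and $H=1$. For a type $x$, we write $k=|K(x)|$ and call $\sigma=I-s(x)$ its \emph{shortfall}. We put $\psi(\sigma)=1-v(I-\sigma)$ and $\sigma^*=I-s^*$.

\subsection{A criterion for admissibility}

\begin{lemma}\label{lm_criterion}
A capped distribution on $[0,1]$ is admissible if the following conditions hold:
\begin{enumerate}
\item[\rm(i)] $\sigma^*\le1$, and $\gamma$ is Lipschitz and non-decreasing;
\item[\rm(ii)] $m(x)\ge0$ whenever $\sigma<\sigma^*$ and $k\ge2$;
\item[\rm(iii)] $m(x)\le0$ whenever $\sigma>\sigma^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
A type with a zero coordinate has $\sigma\ge1$, and so $\gamma=0=L$ at this type. Hence the boundary terms in~\eqref{eq_parts} vanish, and $\Lambda(u)=\E[mu]$. By~\eqref{eq_ridge}, we have $\E[m\,V(S)]=0$ for every Lipschitz $V$ that vanishes on $[0,s^*]$. By approximation, the same holds for every bounded measurable $V$ that vanishes there.

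Let $u\in\mathcal U$ be symmetric. Put $V(I-\sigma)=u(1-\sigma,1,\dots,1)$ for $\sigma<\sigma^*$, and $V=0$ otherwise. A slice with $\sigma<1$ is a simplex whose vertices are the types with $k\le1$. So for $\sigma<\sigma^*$ we have $u\le V\circ s$, with equality when $k\le1$. Therefore,
\[
\Lambda(u)=\E\big[m\,(u-V(S))\,\mathbf 1_{S>s^*}\big]+\E\big[m\,u\,\mathbf 1_{S\le s^*}\big].
\]
The first term is non-positive by (ii). The second is non-positive by (iii) and $u\ge0$.
\end{proof}

\subsection{Capped exponential distributions}

For $\sigma\in(0,1)$, the probability that exactly $k$ values are below the cap and that the shortfall is in $\mathrm d\sigma$ equals $\pi^Iw_k(\sigma)e^{\kappa\sigma}\dd\sigma$, where
\[
w_k(\sigma)=\binom Ik\frac{\omega^k\sigma^{k-1}}{(k-1)!}.
\]
We have $n=\sum_kw_k$. Put $\tilde n=\sum_kkw_k=n+\sigma n'$, and let $\bar k=\tilde n/n\ge1$ be the mean of $k$ on the slice. The values below the cap sum to $k-\sigma$. Hence
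\[
N=\pi^Ie^{\kappa\sigma}\tilde n,\qquad M=\pi^Ie^{\kappa\sigma}(\tilde n-\sigma n),\qquad \Pr[S>I-\sigma]=\pi^Ie^{\kappa\sigma}p,
\]
where $p(\sigma)=e^{-\kappa\sigma}\big(1+\int_0^\sigma n(z)e^{\kappa z}\dd z\big)$. It follows that
\begin{equation}\label{eq_psi}
\psi=\frac{\sigma n+p}{\tilde n},
\end{equation}
which is~\eqref{eq_exp}. We extend $\psi$ to $[0,1]$ by this formula.

\smallskip
\noindent\textbf{Step 1: three estimates.}
The function $n$ is increasing and $n(0)=I\omega\le\kappa$. Hence
\[
I\omega\,p\le n\Big(e^{-\kappa\sigma}+\frac{I\omega}\kappa(1-e^{-\kappa\sigma})\Big)\le n.
\]
Together with~\eqref{eq_psi} and $n\le\tilde n$, this gives
\begin{equation}\label{eq_est1}
I\omega\,\psi(\sigma)\le1+I\omega\sigma\le1+\kappa\sigma.
\end{equation}

Next, condition~\eqref{eq_window} implies $\omega\le1/(I-1)$. We have
\[
\binom Ik\omega^k=\frac{I\omega}{k!}\prod_{j=1}^{k-1}(I-j)\omega,
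\qquad
\sum_{k\ge3}\frac1{k!\,(k-2)!}<\frac15.
\]
Therefore,
\begin{equation}\label{eq_est2}
n'(1)=\sum_{k\ge2}\binom Ik\frac{\omega^k}{(k-2)!}\le I\omega\Big(\frac12+\frac{I-2}{5(I-1)}\Big)\le I\omega\cdot\frac{I-1}I.
\end{equation}
In particular, $\bar k=1+\sigma n'/n\le2-1/I$ on $[0,1]$.

Finally, $\kappa\le1+\omega\le I/(I-1)$. By~\eqref{eq_est2},
\begin{equation}\label{eq_est3}
p(1)\ge e^{-\kappa}+\frac{I\omega}\kappa(1-e^{-\kappa})\ge\frac{I\omega}\kappa\ge n'(1).
\end{equation}
By~\eqref{eq_psi}, this means that $\psi(1)\ge1$. The inequality is strict when $I\omega<\kappa$. Since $\psi(0)=1/(I\omega)<1$, the number $\sigma^*$ is the first point at which $\psi=1$, and $0<\sigma^*\le1$.

\smallskip
\noindent\textbf{Step 2: the slices above the reserve.}
The identity $k(k+1)w_{k+1}=\sigma\omega(I-k)w_k$ gives $\tilde n'=\omega(In-\tilde n)$. Multiply~\eqref{eq_psi} by $\tilde ne^{\kappa\sigma}$ and differentiate. We get
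\[
\psi'\tilde n+\psi\cdot(\tilde n'+\kappa\tilde n)=\tilde n+(1+\kappa\sigma)n.
\]
Equivalently, the function $g=\psi'-1+(\kappa-\omega)\psi$ satisfies
\[
\bar k\,g=1+\kappa\sigma-I\omega\psi.
\]
By~\eqref{eq_est1},
\begin{equation}\label{eq_g}
g\ge(\kappa-I\omega)\,\sigma/\bar k\ge0.
\end{equation}
For $\sigma<\sigma^*$, we have $\psi<1$. Since $\kappa-\omega\le1$, we get $\psi'=g+1-(\kappa-\omega)\psi>0$. This proves condition (i) of Lemma~\ref{lm_criterion}, with $\gamma$ strictly increasing above the reserve.

Now substitute $\gamma=1-\psi$, $\gamma'=\psi'$, $f'/f=-\kappa$, and $f(1)/\pi=\omega$ in~\eqref{eq_m}:
\begin{equation}\label{eq_m_exp}
m=(I\omega\psi-1-\kappa\sigma)+k\big(\psi'-1+(\kappa-\omega)\psi\big)=g\cdot(k-\bar k).
\end{equation}
Since $g\ge0$ and $\bar k<2$, condition (ii) holds.

\smallskip
\noindent\textbf{Step 3: the slices below the reserve.}
For $\sigma>\sigma^*$, we have $\gamma=\gamma'=0$, and~\eqref{eq_m} becomes
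\begin{equation}\label{eq_m_excluded}
m=(I\omega-1-\kappa\sigma)+k\,(\kappa-\omega-1).
\end{equation}
The first bracket is non-positive by~\eqref{eq_est1} applied at $\sigma^*$, where $\psi=1$. The second is non-positive by~\eqref{eq_window}. This is condition (iii). Hence the distribution is admissible, and Proposition~\ref{prop_dual} gives the first part of Theorem~\ref{th_many}.

\subsection{Perturbations}

Let $f_0$ be a capped exponential density for which the inequalities in~\eqref{eq_window} are strict. We check the conditions of Lemma~\ref{lm_criterion} for densities $f$ close to $f_0$ in $C^2[0,1]$. The atom $\pi=1-\int f$ changes continuously with $f$.

Put $\phi(z)=f(1-z)$. For $\sigma\in[0,1]$, the density of the event that $k$ values are below the cap and the shortfall is $\sigma$ equals $\binom Ik\pi^{I-k}\phi^{*k}(\sigma)$, where $\phi^{*k}$ is the $k$-fold convolution. Also, $N>0$ on this range. Consequently, $\psi\in C^2[0,1]$, and $\psi$ depends continuously on $f\in C^2[0,1]$.

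\smallskip
\noindent\textbf{Condition (i).}
For $f_0$, we have $\sigma^*<1$ and $\psi'\ge1-(\kappa-\omega)>0$ on $[0,\sigma^*]$. So for nearby $f$, the function $\psi$ increases strictly from $\psi(0)<1$ until it crosses $1$, and the crossing point is close to the original $\sigma^*$.

\smallskip
\noindent\textbf{Condition (iii).}
With $\gamma=0$, expression~\eqref{eq_m} depends continuously on $f\in C^1[0,1]$, uniformly in $x$. For $f_0$, it is given by~\eqref{eq_m_excluded}, and it is at most $\kappa-\omega-1<0$ when $\sigma\ge\sigma^*$. Hence it stays negative under small changes of $f$ and $\sigma^*$.

\smallskip
\noindent\textbf{Condition (ii).}
Let $\widehat m_f$ denote expression~\eqref{eq_m} with $\gamma$ replaced by $v$. On the part $\{\sigma\le1\}$ of each face of $X$, it extends to a $C^1$ function on the closure, and this extension depends continuously on $f\in C^2[0,1]$.

We claim that each extension vanishes at the corner $(1,\dots,1)$. By~\eqref{eq_v}, $\psi(0)=\pi/(If(1))$. So on a face with $k$ values below the cap, the limit of $\widehat m_f$ at the corner equals $k\hat g$, where
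\[
\hat g=\psi'(0)-1-\psi(0)\Big(\frac{f'(1)}{f(1)}+\frac{f(1)}\pi\Big).
\]
Apply~\eqref{eq_ridge} and Lemma~\ref{lm_parts}, with $v$ in place of $\gamma$, to functions $V$ supported in $(I-1,I)$. They show that $\widehat m_f$ has zero conditional mean on almost every slice with $0<\sigma<1$. As $\sigma\to0$, the conditional probability of $k=1$ tends to one. Hence $\hat g=0$, which proves the claim.

The $\ell^1$-distance from a type to the corner is $\sigma$. By the claim and the $C^1$-continuity, for any $\zeta>0$ we have $|\widehat m_f-\widehat m_{f_0}|\le\zeta\sigma$ once $f$ is close enough to $f_0$. On the other hand, \eqref{eq_g}, \eqref{eq_m_exp}, and $\bar k\le2-1/I$ give
\[
\widehat m_{f_0}\ge\frac{\kappa-I\omega}{2I}\,\sigma\qquad\text{for }k\ge2.
\]
Taking $\zeta=(\kappa-I\omega)/(2I)$, we obtain condition (ii).

Thus all distributions close to $f_0$ are admissible, and Proposition~\ref{prop_dual} completes the proof of Theorem~\ref{th_many}.\qed

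\section{Proof of Corollary~\ref{cor_dsic}}\label{app_dsic}

In all the cases considered, $\gamma$ is positive and strictly increasing near $IH$. Fix a small $\epsilon>0$. We describe a type by its vector of shortfalls $H-x_i$. Consider the following three sets of types, each of positive probability. In each set, the non-zero shortfalls lie within $\epsilon/10$ of the numbers shown, and the other shortfalls are exactly zero:
\[
A_+\colon\ (\epsilon,0,\dots,0,3\epsilon),\qquad
A_-\colon\ (4\epsilon,0,\dots,0,2\epsilon),\qquad
A_0\colon\ (0,\dots,0,5\epsilon).
\]

Suppose that all competitors of bidder~$1$ have types in $A_0$ and that her own type is in $A_+\cup A_-$. Her score for item $1$ is below theirs, because they are at the cap and she is not. Her score for item $I$ is the unique highest one if her type is in $A_+$, and it is below theirs if her type is in $A_-$.

By Proposition~\ref{prop_dual} and Fubini's theorem, in any optimal auction there are a profile of competitors' types and two types $x\in A_+$ and $x'\in A_-$ with the following allocations. Neither type receives item $1$, the type $x$ receives item $I$ with probability one, and the type $x'$ does not receive it. The types $x$ and $x'$ agree on all the other items. Let $p$ and $p'$ be their allocations at this profile. Then
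\[
\langle p-p',\,x-x'\rangle=x_I-x_I'<0.
\]
Adding the two dominant-strategy incentive constraints between $x$ and $x'$ shows that this quantity would have to be non-negative. Hence the auction is not dominant-strategy incentive-compatible.\qed

\end{document}
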